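\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[all]{xy}
\usepackage[margin=1.1in]{geometry}

\newtheorem{axiom}{Axiom}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Cosp}{\mathbf{Cosp}}
\newcommand{\Vect}{\mathbf{Vect}}
\newcommand{\Map}{\mathrm{Map}}
\newcommand{\pt}{\mathrm{pt}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\ox}{\otimes}
\newcommand{\ep}{\varepsilon}
\newcommand{\br}[1]{\langle #1\rangle}

\title{Finite Homotopy Theories\\ as Field Theories on Finite Complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Over an algebraically closed field of characteristic zero, Quinn's finite
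homotopy theories and their Euler twists are characterized as the topological
field theories on finite complexes in which all large spheres have state spaces
of the same dimension as that of a point. All semisimple theories and all
unitary theories on finite complexes are classified.
\end{abstract}

\section{Introduction}\label{intro}

Let $B$ be a $\pi$-finite space, that is, one with finitely many components and
finitely many non-trivial homotopy groups, all of them finite. For a finite CW
complex $X$ the space $\Map(X,B)$ is again $\pi$-finite. Its set of components
$[X,B]$ is thus finite, and each component has a homotopy cardinality
$\prod_{i\ge1}|\pi_i|^{(-1)^i}$. A cospan of finite complexes
$X\to W\leftarrow Y$ gives a span of finite sets
$$[X,B]\longleftarrow[W,B]\longrightarrow[Y,B].$$
If we pull functions back along the first leg and sum them along the second,
with the homotopy cardinalities as weights, we obtain a linear map
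$k^{[X,B]}\to k^{[Y,B]}$. Gluing of cospans becomes composition and disjoint
union becomes tensor product. The result is a symmetric monoidal functor
$$Z\colon\Cosp\longrightarrow\Vect_k$$
on the category of finite complexes and their cospans. We call any such functor
a \emph{theory}.

The example just described is Quinn's finite total homotopy theory
\cite{quinn}. When $B$ classifies a finite group it is the untwisted theory of
Dijkgraaf and Witten \cite{dw}, and when $B$ is a 2-type it is that of Yetter
\cite{yetter}. Related constructions on cospans of spaces are given in
\cite{kim,mp,torz}. We shall see in Proposition~\ref{exist} that Quinn's
construction has some room in it. The space $B$ may have infinitely many
non-trivial homotopy groups, provided that each is finite, and each component
$b$ of $B$ may be given an arbitrary non-zero weight $\lambda_b$. Changing
$\lambda_b$ twists that component by the Euler characteristic. We write
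$Z_{B,\lambda}$ for the resulting \emph{finite homotopy theory}.

The works just cited lead from spaces to theories. Here we solve the converse
problem: to decide, from a theory alone, whether it comes from a space, and to
recover the space when it does. We know of no earlier solution, even for unitary
theories. The field $k$ will be algebraically closed of characteristic zero.

One necessary condition is visible at once. In any theory the fold map
$X\sqcup X\to X$ makes $Z(X)$ a commutative Frobenius algebra, and in a finite
homotopy theory this is an algebra of functions.

\begin{axiom}[Separable]\label{sepax}
For each finite complex $X$, the algebra $Z(X)$ is a product of copies of $k$.
\end{axiom}

\noindent
This is a demand on every complex, and one would like a test that is easier to
apply. In a finite homotopy theory, the maps of a sphere into a given component
of $B$ have weights which are positive rational multiples of one another. These
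cannot cancel, and so the following holds.

\begin{axiom}[Spheres are Invertible]\label{sphax}
For infinitely many $n\ge1$, the operator
$Z(\pt\to S^n\leftarrow\pt)$ is invertible.
\end{axiom}

\noindent
When $Z(\pt)$ is one-dimensional, this says only that the partition function is
non-zero on infinitely many spheres. Finally, if $B$ is $\pi$-finite then every
map of a large sphere into $B$ is null.

\begin{axiom}[Large Spheres are Points]\label{ptax}
For all sufficiently large $n$ we have $\dim Z(S^n)=\dim Z(\pt)$.
\end{axiom}

\noindent
We prove in Theorem~\ref{main} that each of Axioms \ref{sepax} and \ref{sphax}
characterizes the theories $Z_{B,\lambda}$, and that the theory determines
$(B,\lambda)$. In Theorem~\ref{quinnthm} we prove that Axiom~\ref{ptax}
characterizes those with $B$ $\pi$-finite. Neither result assumes unitarity, or
that the theory extends to higher codimension. In Section~\ref{pos} we deduce
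that every unitary theory is a finite homotopy theory, and we characterize the
partition functions of unitary theories.

The plan of the proof is taken from the characterization of bicategories of
spans by Lack, Walters and Wood \cite{lww}, which builds on \cite{cw}. They
derive from a single axiom that every object is Frobenius and separable. They
then encode an arrow $X\to A$ as a comonad on $X\ox A$, and pass to its
Eilenberg-Moore object in order to tabulate the arrow by a span of maps. A Beck
condition ties composition of arrows to pullback of spans. We carry this plan
over from hom-categories to vector spaces. Idempotents of $Z(X)$ take the place
of comonads on $X$, and their images take the place of Eilenberg-Moore objects.
The Frobenius condition comes for free. Separability is derived from
Axiom~\ref{sphax}, by splitting idempotents on iterated products. Tabulation
then produces a functor to finite sets, and the Beck condition becomes the
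Mayer--Vietoris axiom needed for Brown's representability argument
\cite{brown}.

Linear arguments of this kind are known for discrete structures. Freedman,
Lov\'asz and Schrijver \cite{fls} use idempotents to recover a weighted graph
from a reflection positive graph parameter. This was extended to certain
categories with finite hom-sets in \cite{ls}, and positivity was replaced by a
growth condition in \cite{schrijver}. Harman and Snowden \cite{hs} recover a
permutation group from the \'etale algebras of a tensor category. These results
do not reconstruct a homotopy type. For theories on manifolds, the relation
between semisimplicity and finite gauge theories is studied by Reutter and
Schommer-Pries \cite{rs}. We make no claim about theories defined only on
manifolds, nor about theories on complexes which fail Axiom~\ref{sphax}.

\section{Preliminaries}\label{prelim}

By a \emph{complex} we mean a finite CW complex, possibly empty or
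disconnected. Maps are taken to be cellular whenever convenient, and $[X,Y]$ is
the set of free homotopy classes. The objects of $\Cosp$ are the complexes. An
arrow from $X$ to $Y$ is a cospan $X\to W\leftarrow Y$ of complexes, two cospans
being identified when there is a homotopy equivalence $W\to W'$ commuting up to
homotopy with the legs. Composition is by homotopy pushout, and the tensor
product is disjoint union. An isomorphism of theories is a monoidal natural
isomorphism.

A \emph{character} of a finite-dimensional commutative $k$-algebra is a unital
homomorphism to $k$. Since $k$ is algebraically closed, an element is invertible
if no character kills it, and nilpotent if every character does.

\subsection{}
Fix a theory $Z$. For a map $f\colon X\to Y$ we write
$$f_*=Z(X\xrightarrow{f}Y\xleftarrow{1}Y)\colon Z(X)\to Z(Y),\qquad
f^*=Z(Y\xrightarrow{1}Y\xleftarrow{f}X)\colon Z(Y)\to Z(X).$$
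These depend only on the homotopy class of $f$. They are respectively covariant
and contravariant in $f$, and they are mutually inverse when $f$ is a homotopy
equivalence. The cospan $X\xrightarrow{f}W\xleftarrow{g}Y$ is sent to $g^*f_*$.
For a homotopy pushout
\begin{equation}\label{po}
\vcenter{\xymatrix{X\ar[r]^f\ar[d]_g&Y\ar[d]^i\\ Y'\ar[r]_j&P}}
\end{equation}
the definition of composition gives the \emph{Beck condition}
$$j^*i_*=g_*f^*.$$

Write $\nabla\colon X\sqcup X\to X$ for the fold map. Then $Z(X)$ is a
commutative algebra with multiplication $\nabla_*$ and unit
$(\emptyset\to X)_*$, and each $f_*$ is a homomorphism. We put
$\ep_X=(\emptyset\to X)^*\colon Z(X)\to k$, so that $\ep_Xf^*=\ep_Y$. The
\emph{partition function} is $Z[W]=\ep_W(1)$. For a complex $W$ equipped with a
map $f\colon X\to W$ we put
$$\br{W}_X=f^*(1)\in Z(X).$$

\begin{proposition}\label{frob}
In any theory:
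\begin{enumerate}[$i)$]
\item $f^*(f_*(a)\,b)=a\,f^*(b)$, for $f\colon X\to Y$, $a\in Z(X)$ and
$b\in Z(Y)$;
\item $Z(X)$ is finite-dimensional, the form $\ep_X(ab)$ is non-degenerate, and
$f^*$ is adjoint to $f_*$ with respect to these forms;
\item $\br{P}_X=\br{Y}_X\br{Y'}_X$ for a homotopy pushout \eqref{po};
\item $\dim Z(X)=Z[X\times S^1]$.
\end{enumerate}
\end{proposition}

\begin{proof}
The homotopy pushout of $1\sqcup f\colon X\sqcup X\to X\sqcup Y$ and $\nabla$ is
the mapping cylinder of $f$, which is equivalent to $Y$. The Beck condition for
this square is $i)$.

Write $\nabla^*(1)=\sum c'\ox c''$. By $i)$ we have
$\nabla^*(b)=\sum c'\ox c''b$. The first injection $X\to X\sqcup X$ is a section
of $\nabla$, so that $(1\ox\ep_X)\nabla^*=1$. Hence
$$b=\sum c'\,\ep_X(c''b)\qquad\text{for all }b\in Z(X).$$
This gives the first two claims of $ii)$, and the third follows on applying
$\ep_X$ to $i)$. The same formula shows that the identity of $Z(X)$ has trace
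$\ep_X\nabla_*\nabla^*(1)$. The homotopy pushout of $\nabla$ with itself is
$X\times S^1$, so the Beck condition gives $iv)$.

For $iii)$ we calculate
$f^*(1)g^*(1)=g^*g_*f^*(1)=g^*j^*i_*(1)=(jg)^*(1)$.
\end{proof}

We refer to $i)$ as the \emph{projection formula}; for $f=\nabla$ it is the
Frobenius law. It shows that $Z(\pt\to S^n\leftarrow\pt)$ is multiplication by
the element
$$s_n=\br{S^n}_{\pt}\in Z(\pt)\qquad(n\ge1).$$
Thus Axiom~\ref{sphax} says that infinitely many of the $s_n$ are invertible.

\subsection{}
If $X$ is a subcomplex of $Y$, we write $Y_m$ for the union of $m$ copies of $Y$
along $X$. In particular $Y_0=X$ and $Y_1=Y$. The next lemma will be played off
twice against the fact that the number of equivalence relations on
$\{1,\dots,m\}$ grows faster than any exponential function of $m$.

\begin{lemma}\label{growth}
There is a constant $C$ such that $\dim Z(Y_m)\le C^{m+1}$ for all $m$.
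\end{lemma}

\begin{proof}
The complex $Y_m\times S^1$ is the union of $m$ copies of $Y\times S^1$ along
$X\times S^1$. Put $a=\br{Y\times S^1}_{X\times S^1}$. By
Proposition~\ref{frob},
$$\dim Z(Y_m)=\ep_{X\times S^1}(a^m).$$
Since $a$ satisfies a monic polynomial, these integers satisfy a monic linear
recurrence with coefficients in $k$. Applying a $\mathbb Q$-linear retraction
$k\to\mathbb Q$ gives such a recurrence with rational coefficients, and the
bound follows.
\end{proof}

\section{Separable Maps and Separable Theories}\label{Sep}

Our aim in this section is to derive Axiom~\ref{sepax} from Axiom~\ref{sphax}.
We do so one cell at a time, and for this we need a relative form of
separability.

\begin{definition}
Let $f\colon X\to Y$ be the inclusion of a subcomplex, and let
$\nabla\colon Y_2\to Y$ be the fold map. We say that $f$ is \emph{separable} if
the element $h=\nabla_*\nabla^*(1)$ of $Z(Y)$ is invertible.
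\end{definition}

Suppose that $f$ is separable. Every $b\in Z(Y)$ is in the image of $\nabla_*$,
so the projection formula gives $\nabla_*\nabla^*(b)=bh$. Put
$$e=\nabla^*(h^{-1})\in Z(Y_2).$$
Then $\nabla_*e=1$, and $e^2=\nabla^*(h^{-1}\nabla_*e)=e$. Moreover $e$ is
invariant under the interchange of the two copies of $Y$. It should be thought
of as the characteristic function of the diagonal.

For $b\in Z(Y)$, write $b_i\in Z(Y_m)$ for the image of $b$ under the inclusion
of the $i$th copy of $Y$. For $i\ne j$, write $e_{ij}=e_{ji}\in Z(Y_m)$ for the
image of $e$ under the inclusion of the $i$th and $j$th copies. Elements of
$Z(X)$ and $Z(Y_{m-1})$ are regarded as elements of $Z(Y_m)$ by means of the
inclusions, without change of notation. We define idempotents
$$c_m=\prod_{i<j\le m}(1-e_{ij})\in Z(Y_m),$$
so that $c_0=1$ and $c_1=1$.

\begin{lemma}\label{tower}
Let $f\colon X\to Y$ be separable.
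\begin{enumerate}[$i)$]
\item For $m\ge1$, with $p\colon Y_{m-1}\to Y_m$ the inclusion, and for
$b\in Z(Y)$,
$$p^*(c_m\,b_mh_m)=c_{m-1}\Bigl(f^*(bh)-\sum_{i<m}b_i\Bigr).$$
\item There is an $m$ for which $c_m=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $i<m$, let $\nabla_i\colon Y_m\to Y_{m-1}$ identify the $m$th copy of $Y$
with the $i$th. This map is the homotopy pushout of $\nabla\colon Y_2\to Y$
along the inclusion of the $i$th and $m$th copies. The Beck condition gives
$e_{im}=\nabla_i^*(h_i^{-1})$, and so
\begin{equation}\label{diag}
e_{im}\,z=\nabla_i^*\bigl(h_i^{-1}\,\nabla_{i*}z\bigr)
\qquad\text{for all }z\in Z(Y_m).
\end{equation}
If $j<m$ and $j\neq i$, then $e_{jm}$ and $e_{ij}$ have the same image under
$\nabla_{i*}$. Hence $e_{im}e_{jm}=e_{im}e_{ij}$, and this is annihilated by
$c_{m-1}$. It follows that
$$c_m=c_{m-1}\Bigl(1-\sum_{i<m}e_{im}\Bigr).$$
The Beck condition for $Y_m=Y_{m-1}\cup_XY$ gives $p^*(b_mh_m)=f^*(bh)$. Since
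$\nabla_ip=1$, equation \eqref{diag} gives $p^*(e_{im}b_mh_m)=b_i$. Now $i)$
follows from the projection formula.

For an equivalence relation $\sim$ on $\{1,\dots,m\}$, put
$$E_\sim=\prod_{i<j,\ i\sim j}e_{ij}\prod_{i<j,\ i\not\sim j}(1-e_{ij}).$$
Distinct relations give orthogonal idempotents of $Z(Y_m)$. If $\sim$ has $l$
classes, then the map $Y_m\to Y_l$ which identifies equivalent copies sends
$E_\sim$ to $c_l$. If no $c_l$ were zero, $\dim Z(Y_m)$ would therefore be at
least the number of equivalence relations on $m$ points, for every $m$. This
contradicts Lemma~\ref{growth}.
\end{proof}

The idempotents $c_m$ form the splitting tower familiar from the Galois theory
of separable algebras; compare \cite{balmer,hs}. Its termination shows that
$f^*$ is a weighted sum over finitely many points.

\begin{proposition}\label{points}
Let $f\colon X\to Y$ be separable, and let $u$ be a character of $Z(X)$. There
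are characters $v_1,\dots,v_d$ of $Z(Y)$, for some $d\ge0$, such that
$$u\bigl(f^*(bh)\bigr)=v_1(b)+\dots+v_d(b)\qquad\text{for all }b\in Z(Y).$$
If $f$ has a retraction, then $d\ge1$.
\end{proposition}

\begin{proof}
Let $1_u$ be the primitive idempotent of $Z(X)$ with $u(1_u)=1$. By
Lemma~\ref{tower} there is a least $m$ with $1_uc_m=0$, and clearly $m\ge1$.
Choose a character $v$ of $Z(Y_{m-1})$ which takes the value $1$ on the non-zero
idempotent $1_uc_{m-1}$. Since $v(1_u)=1$, the restriction of $v$ to $Z(X)$ is
$u$.

Multiply the equation of Lemma~\ref{tower} by $1_u$. The left side vanishes, by
the projection formula. Applying $v$ to the right side gives the result, with
$d=m-1$ and $v_i(b)=v(b_i)$. If $f$ has a retraction then $f_*$ is injective, so
that $1_uc_1\ne0$ and $m\ge2$.
\end{proof}

\begin{corollary}\label{nil}
If $f\colon X\to Y$ is separable, then $f^*$ takes nilpotent elements to
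nilpotent elements.
\end{corollary}

\begin{proof}
If $b$ is nilpotent, so is $bh^{-1}$. By the Proposition, every character of
$Z(X)$ then kills $f^*(b)$.
\end{proof}

\begin{lemma}\label{cell}
Suppose that $Y$ is obtained from $X$ by attaching one $n$-cell, $n\ge0$, with
characteristic map $\kappa\colon\pt\simeq D^n\to Y$. Then
$h=\kappa_*(s_{n+1})$. In particular, the inclusion $X\to Y$ is separable if
$s_{n+1}$ is invertible.
\end{lemma}

\begin{proof}
Regard $S^n$ as the union of two copies of $D^n$, with fold map $r$. The two
copies of the cell in $Y_2$ give a map $\kappa_2\colon S^n\to Y_2$, and we have
a commutative diagram
$$\xymatrix{D^n\ar[r]\ar[d]_\kappa&S^n\ar[r]^r\ar[d]_{\kappa_2}
&D^n\ar[d]^\kappa\\ Y\ar[r]&Y_2\ar[r]_\nabla&Y}$$
whose rows compose to identities. The left square and the outer rectangle are
homotopy pushouts, hence so is the right square. Its Beck condition gives
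$\nabla^*(1)=\kappa_{2*}r^*(1)$, and therefore $h=\kappa_*r_*r^*(1)$. The
homotopy pushout of $r$ with itself is $S^{n+1}$, so $r_*r^*(1)=s_{n+1}$.
\end{proof}

\begin{theorem}\label{sphsep}
A theory in which Spheres are Invertible has $s_n$ invertible for every
$n\ge1$, and is Separable.
\end{theorem}

\begin{proof}
Let $n\ge1$, and suppose that $s_{n+1}$ is invertible. By Lemma~\ref{cell}, the
inclusion $f\colon\pt\to S^n$ is separable, with $h=f_*(s_{n+1})$. Thus
$f^*(h)=s_{n+1}s_n$. Since $f$ has a retraction, Proposition~\ref{points} with
$b=1$ shows that every character takes $s_{n+1}s_n$ to a positive integer. Hence
$s_n$ is invertible. By descending induction, all the $s_n$ are invertible.

For any complex $X$, the map $\emptyset\to X$ is a composite of attachments of
single cells. Each of these is separable, by Lemma~\ref{cell}. By
Corollary~\ref{nil}, $\ep_X$ takes nilpotent elements of $Z(X)$ to nilpotent
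elements of $k$, that is, to zero. The nilradical of $Z(X)$ is an ideal, so it
is orthogonal to everything for the non-degenerate form $\ep_X(ab)$. It is
therefore zero.
\end{proof}

\section{Theories of Weighted Spans}\label{Spans}

We next replace a Separable theory by a functor to finite sets together with a
system of weights. We then identify the functor, and finally the weights. For a
contravariant functor $S$, a map $f\colon X\to Y$ and $y\in S(Y)$, we write $yf$
for $S(f)(y)$.

\begin{definition}
Let $S$ be a contravariant functor from the homotopy category of complexes to
finite sets, taking finite sums to products. A \emph{weighting} of $S$ is a
family of non-zero scalars $w(X,x)$, for $x\in S(X)$, which takes the value $1$
for $X=\emptyset$ and satisfies the following \emph{gluing law}. For every
homotopy pushout \eqref{po}, and all $y\in S(Y)$ and $y'\in S(Y')$ with
$yf=y'g=x$,
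\begin{equation}\label{glue}
\sum_{\substack{p\in S(P)\\ pi=y,\ pj=y'}}w(P,p)
=\frac{w(Y,y)\,w(Y',y')}{w(X,x)}.
\end{equation}
\end{definition}

Taking $X=\emptyset$ shows that $w$ is multiplicative for disjoint unions.
Taking $g$ to be an identity shows that $w$ is invariant under homotopy
equivalences. Since the right side of \eqref{glue} is not zero, the sum is not
empty. Thus a functor with a weighting satisfies the Mayer--Vietoris axiom:
\begin{equation}\label{mv}
S(P)\longrightarrow S(Y)\times_{S(X)}S(Y')\quad\text{is surjective.}
\end{equation}

\begin{theorem}\label{tab}
A functor $S$ with a weighting $w$ determines a Separable theory, with
$Z(X)=k^{S(X)}$ and
\begin{equation}\label{formulas}
(f_*a)(y)=a(yf),\qquad
(f^*b)(x)=\sum_{yf=x}\frac{w(Y,y)}{w(X,x)}\,b(y).
\end{equation}
Every Separable theory is isomorphic to one of this form. Two such theories are
isomorphic if and only if there is a natural bijection between the functors
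which preserves the weights.
\end{theorem}

\begin{proof}
Write $\delta_x$ for the characteristic function of $x$. Given $(S,w)$, the
operators \eqref{formulas} are functorial, compatible with disjoint union, and
mutually inverse for a homotopy equivalence. Apply the two sides of the Beck
condition to $\delta_y$ and evaluate at $y'$. If $yf\ne y'g$, both give zero. If
$yf=y'g$, they give the two sides of \eqref{glue} divided by $w(Y',y')$. Hence
the Beck condition holds, and sending $X\xrightarrow fW\xleftarrow gY$ to
$g^*f_*$ defines a theory. Its algebra structure is pointwise multiplication.

Conversely, let $Z$ be Separable, and let $S(X)$ be the set of characters of
$Z(X)$. Then $Z(X)=k^{S(X)}$, the $\delta_x$ are its primitive idempotents, and
the homomorphisms $f_*$ make $S$ a functor for which the first formula of
\eqref{formulas} holds. The isomorphisms of algebras
$Z(X\sqcup Y)\cong Z(X)\ox Z(Y)$ and $Z(\emptyset)\cong k$ show that $S$ takes
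finite sums to products. Put $w(X,x)=\ep_X(\delta_x)$. This is non-zero by
non-degeneracy, and the second formula of \eqref{formulas} holds because $f^*$
is adjoint to $f_*$. The calculation of the first paragraph now turns the Beck
condition into the gluing law.

An isomorphism of theories preserves the $f_*$, the algebra structures and the
$\ep_X$. So it preserves $S$ and $w$, and the last statement follows.
\end{proof}

\begin{remark}
This is the linear form of the tabulation in \cite{lww}. The operator $R$
assigned to $X\to W\leftarrow Y$ is encoded by the element $\br{W}_{X\sqcup Y}$
of $Z(X)\ox Z(Y)$, through the equation
$$\ep_Y(R(a)\,b)=\ep_{X\sqcup Y}\bigl(\br{W}_{X\sqcup Y}\,(a\ox b)\bigr).$$
Splitting the primitive idempotents exhibits $R$ as the linearization of the
weighted span $S(X)\leftarrow S(W)\to S(Y)$. In place of the pullbacks obtained
in \cite{lww}, we have the weak pullbacks \eqref{mv}.
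\end{remark}

Call a CW complex $B$, not necessarily finite, \emph{admissible} if it has
finitely many components and all its homotopy groups are finite. We write $B_b$
for the component $b$, and $B^N$ for the Postnikov section which retains the
homotopy groups of degree at most $N$.

For a $\pi$-finite space $F$, let $|F|$ be the sum of the homotopy cardinalities
of its components. By the long exact sequence, a fibration $F\to E\to K$ of
$\pi$-finite spaces with $K$ connected has $|E|=|F|\,|K|$. The next proposition
is Quinn's calculation \cite{quinn}, normalized so as to allow infinitely many
homotopy groups.

\begin{proposition}\label{exist}
Let $B$ be admissible, and let $\lambda\colon\pi_0B\to k^\times$ be any
function. For $x\in[X,B]$, let $X_b$ be the part of $X$ which $x$ sends into
$B_b$, and let $\Map(X,B^N)_x$ be the component determined by $x$. Then
$$w_{B,\lambda}(X,x)=|\Map(X,B^N)_x|\,
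\prod_{b\in\pi_0B}\Bigl(\frac{\lambda_b}{|B_b^N|}\Bigr)^{\chi(X_b)}$$
is independent of $N\ge\max(1,\dim X)$. It defines a weighting of $[-,B]$ with
$w_{B,\lambda}(\pt,b)=\lambda_b$.
\end{proposition}

\begin{proof}
For $N\ge\dim X$ we have $[X,B]=[X,B^N]$, and this set is finite. To compare $N$
with $N+1$, we may suppose that $B$ is connected. Put $\pi=\pi_{N+1}B$. By
obstruction theory, the fibre $F$ of
$\Map(X,B^{N+1})_x\to\Map(X,B^N)_x$ is connected, and $\pi_iF$ is the cohomology
group $H^{N+1-i}(X;\pi)$ with local coefficients. Computing with cellular
cochains gives
$$|F|=|\pi|^{(-1)^{N+1}\chi(X)}=\bigl(|B^{N+1}|/|B^N|\bigr)^{\chi(X)},$$
which proves independence of $N$.

For the gluing law, take $N$ large enough for all four complexes in \eqref{po}.
The components of $\Map(P,B^N)$ which lie over $(y,y')$ make up the homotopy
pullback of
$$\Map(Y,B^N)_y\longrightarrow\Map(X,B^N)_x\longleftarrow\Map(Y',B^N)_{y'}.$$
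By multiplicativity for fibrations, the cardinality of this pullback is the
product of the two outer cardinalities divided by the middle one. The remaining
factors agree because $P_b$ depends only on $(y,y')$, and
$\chi(P_b)=\chi(Y_b)+\chi(Y'_b)-\chi(X_b)$.
\end{proof}

We define $Z_{B,\lambda}$ to be the theory determined by $[-,B]$ and
$w_{B,\lambda}$. When $B$ is $\pi$-finite and $\lambda_b=|B_b|$, it is the
theory described at the start of the Introduction.

\begin{proposition}\label{rep}
If $S$ has a weighting, then $S\cong[-,B]$ for an admissible $B$.
\end{proposition}

\begin{proof}
We first follow Brown \cite{brown}. There are only countably many homotopy types
of complexes, and countably many homotopy classes of maps between any two. We
construct complexes $\emptyset=K_0\subset K_1\subset\cdots$, and compatible
elements $u_n\in S(K_n)$, by steps of two kinds.
\begin{enumerate}[$a)$]
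\item Given $x\in S(X)$, put $K_{n+1}=K_n\sqcup X$ and $u_{n+1}=(u_n,x)$.
\item Given $f,g\colon X\to K_n$ with $u_nf=u_ng$, attach a cylinder
$X\times[0,1]$ to $K_n$ along $f$ and $g$. The result $K_{n+1}$ is the homotopy
pushout of $K_n\leftarrow X\sqcup X\to X$, so $u_n$ extends to some $u_{n+1}$ by
\eqref{mv}.
\end{enumerate}
Each stage presents only countably many tasks, up to homotopy. We can therefore
arrange that every task is carried out at some later stage. Let $B$ be the union
of the $K_n$. By compactness $[X,B]=\mathrm{colim}_n[X,K_n]$, and the $u_n$ give
a natural map from this set to $S(X)$. It is surjective by $a)$ and injective by
$b)$.

It remains to see that $B$ is admissible. The set $\pi_0B=S(\pt)$ is finite. Let
$G$ be the fundamental group of a component. The free homotopy classes of maps
from a wedge of $m$ circles to that component are the orbits of $G$ on $G^m$
under simultaneous conjugation. Conjugation preserves the equalities among the
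entries of a tuple. If $G$ were infinite, there would thus be at least as many
orbits as equivalence relations on $m$ points. This contradicts
Lemma~\ref{growth}, applied to $\pt\subset S^1$ in the theory determined by $S$
and its weighting. So $G$ is finite. For $n\ge2$, the orbits of $G$ on the $n$th
homotopy group of the component form a subset of the finite set $[S^n,B]$. Hence
that group is finite too.
\end{proof}

\begin{proposition}\label{uniqueB}
If $B$ and $B'$ are admissible, then every natural bijection
$\theta\colon[-,B]\to[-,B']$ of functors on complexes is induced by a homotopy
equivalence $B\to B'$.
\end{proposition}

\begin{proof}
Since its homotopy groups are countable, we may suppose that $B$ is the union of
a sequence of finite subcomplexes. Applying $\theta$ to their inclusions gives
maps to $B'$ which are compatible up to homotopy. By homotopy extension they
assemble into a map $t\colon B\to B'$, which induces $\theta$.

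Clearly $t$ is bijective on components. It is injective on homotopy groups,
since a based map from a sphere is null if and only if it is freely null. A
tuple listing all the elements of $\pi_1(B',tb)$ is conjugate to a tuple in the
image of $\pi_1(B,b)$, so $t$ is surjective on fundamental groups. For $n\ge2$,
every element of $\pi_n(B',tb)$ is in the $\pi_1$-orbit of an element of the
image, and the image is now known to be stable under that action. So $t$ is
surjective on $\pi_n$, and Whitehead's theorem applies.
\end{proof}

The gluing law constrains only sums of weights. To isolate the individual terms,
we work with complexes which are large enough for self-equivalences to permute
those terms transitively.

\begin{proposition}\label{uniquew}
For admissible $B$, two weightings of $[-,B]$ which agree on the point are
equal.
\end{proposition}

\begin{proof}
Let $w$ and $w'$ be the weightings, and put $r=w/w'$. By multiplicativity it
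suffices to prove that $r=1$ on connected complexes, and so we may suppose that
$B$ is connected. For $n\ge1$, let $\rho_n$ be the inverse of the value of $r$
on the constant map $S^{n-1}\to B$. Since $r=1$ on the point, $\rho_1=1$.

Say that $(Y,y)$ is \emph{$N$-rich} if $Y$ is connected and $y\colon Y\to B$ is
surjective on $\pi_1,\dots,\pi_N$. Such pairs exist for each $N$: take a wedge
of spheres, one for each element of these finite groups. Any extension of an
$N$-rich pair to a larger connected complex is again $N$-rich.

Let $(Y,y)$ be $N$-rich, and let $P$ be obtained from $Y$ by attaching an
$n$-cell, where $1\le n\le N$. We claim that, for any $p\in[P,B]$ which
restricts to $y$,
\begin{equation}\label{step}
r(P,p)=\rho_n\,r(Y,y).
\end{equation}
Let $p'$ be another class restricting to $y$. By homotopy extension, we may
represent $p$ and $p'$ by maps which equal $y$ on $Y$. On the cell they then
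differ by an element of $\pi_nB$, based at the image of a boundary point. Lift
this element to $\alpha\in\pi_nY$. Define $t_\alpha\colon P\to P$ to be the
identity on $Y$, and on the cell to be the composite
$$D^n\longrightarrow D^n\vee S^n\longrightarrow P,$$
where the first map pinches off a sphere at that boundary point, and the second
is given by the characteristic map and $\alpha$. Then $pt_\alpha\simeq p'$.
Moreover $t_\alpha$ is a homotopy equivalence, with inverse $t_{\alpha^{-1}}$.
Hence each of $w$ and $w'$ is constant on the set of classes which restrict to
$y$. Write down \eqref{glue} for the pushout of $Y\leftarrow S^{n-1}\to D^n$,
once for $w$ and once for $w'$. Dividing one equation by the other gives
\eqref{step}.

Now take $N>n$. Attach an $n$-cell to $Y$ trivially, and then an $(n+1)$-cell
which cancels it, extending $y$ by a constant map over both. The result is
equivalent to $(Y,y)$, so that $\rho_n\rho_{n+1}=1$. Thus $\rho_n=1$ for all
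$n$.

Finally let $X$ be connected and $x\in[X,B]$. We may suppose that $X$ has a
single $0$-cell. Choose an $N$-rich $(Y,y)$ with $N\ge\dim X$. Attaching the
cells of $X$ one by one, we find from \eqref{step} that $r(Y\vee X,p)=r(Y,y)$
for every $p$ which restricts to $y$. So the sum in the gluing law for
$Y\leftarrow\pt\to X$, at the pair $(y,x)$, is multiplied by $r(Y,y)$ when we
pass from $w'$ to $w$. The other side is non-zero and is multiplied by
$r(Y,y)\,r(X,x)$. Hence $r(X,x)=1$.
\end{proof}

\section{Characterization of Finite Homotopy Theories}\label{char}

\begin{theorem}\label{main}
Let $k$ be algebraically closed of characteristic zero. For a theory
$Z\colon\Cosp\to\Vect_k$, the following are equivalent:
\begin{enumerate}[$i)$]
\item $Z\cong Z_{B,\lambda}$ for an admissible $B$ and a function
$\lambda\colon\pi_0B\to k^\times$;
\item $Z(\pt\to S^n\leftarrow\pt)$ is invertible for infinitely many $n\ge1$;
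\item every $Z(X)$ is a product of copies of $k$.
\end{enumerate}
Moreover, $Z_{B,\lambda}\cong Z_{B',\lambda'}$ if and only if there is a
homotopy equivalence $B\to B'$ which carries $\lambda$ to $\lambda'$.
\end{theorem}

\begin{proof}
$[i)\Rightarrow ii)]$ By \eqref{formulas}, the value of $s_n$ at $b\in\pi_0B$ is
$$\sum_{x\in[S^n,B_b]}w_{B,\lambda}(S^n,x)/\lambda_b.$$
The sum is not empty, and each term is a positive rational multiple of
$\lambda_b^{\chi(S^n)-1}$. So the value is not zero.

$[ii)\Rightarrow iii)]$ is Theorem~\ref{sphsep}.

$[iii)\Rightarrow i)]$ By Theorem~\ref{tab}, $Z$ is determined by a functor $S$
with a weighting $w$. By Proposition~\ref{rep}, we may take $S=[-,B]$ with $B$
admissible. Put $\lambda_b=w(\pt,b)$. Then $w$ and $w_{B,\lambda}$ agree on the
point, and so they are equal by Proposition~\ref{uniquew}.

For the last statement, an isomorphism of theories gives a natural bijection
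$[-,B]\cong[-,B']$ which preserves weights, by Theorem~\ref{tab}. It is induced
by a homotopy equivalence, by Proposition~\ref{uniqueB}, and this carries
$\lambda$ to $\lambda'$ since these are the weights on the point. The converse
is clear from the definition of $w_{B,\lambda}$.
\end{proof}

\begin{theorem}\label{quinnthm}
For a theory $Z$ over such a field, the following are equivalent:
\begin{enumerate}[$i)$]
\item $Z\cong Z_{B,\lambda}$ for a $\pi$-finite $B$ and some $\lambda$;
\item $\dim Z(S^n)=\dim Z(\pt)$ for all sufficiently large $n$.
\end{enumerate}
\end{theorem}

\begin{proof}
For $Z=Z_{B,\lambda}$ and $n\ge1$, the equation $\dim Z(S^n)=\dim Z(\pt)$ says
that every map $S^n\to B$ is null, that is, that $\pi_n$ vanishes on every
component. It therefore suffices to show that $ii)$ implies
Axiom~\ref{sphax}.

Let $r\colon S^n\to\pt$. Since $r$ has a section, $r_*$ is surjective, and so it
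is invertible when the dimensions are equal. Its adjoint $r^*$ is then
invertible too. By the Beck condition,
$Z(\pt\to S^{n+1}\leftarrow\pt)=r_*r^*$, and this operator is invertible for all
large $n$.
\end{proof}

\begin{corollary}
A theory is isomorphic to $Z_{BG,\lambda}$, for a finite group $G$ and a
non-zero scalar $\lambda$, if and only if $Z(\pt)$ and all the $Z(S^n)$ with
$n\ge2$ are one-dimensional. In that case $G$ is unique up to isomorphism, and
$\lambda=Z[\pt]$.
\end{corollary}

\begin{proof}
By Theorem~\ref{quinnthm} and its proof, the condition says that
$Z\cong Z_{B,\lambda}$ with $B$ connected, admissible and aspherical. Uniqueness
is part of Theorem~\ref{main}.
\end{proof}

These are the untwisted Dijkgraaf--Witten theories, which occur for
$\lambda=1/|G|$, together with their Euler twists.

\section{Positivity in finite homotopy theories}\label{pos}

We now take $k=\mathbb C$ and refine Theorem~\ref{main}. Call a theory
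\emph{unitary} if the spaces $Z(X)$ can be given Hermitian inner products for
which the monoidal constraints are unitary and each $f^*$ is the Hilbert space
adjoint of $f_*$. The latter condition says that reversing a cospan takes its
operator to the adjoint.

\begin{theorem}\label{unitary}
A theory is unitary if and only if it is isomorphic to $Z_{B,\lambda}$ with $B$
admissible and every $\lambda_b$ a positive real number.
\end{theorem}

\begin{proof}
If the $\lambda_b$ are positive, then so are all the weights. By
\eqref{formulas}, the inner products
$(a,b)=\sum_xw(X,x)\overline{a(x)}\,b(x)$ have the required properties.

For the converse we use a standard argument; compare \cite{cpv}. Let $Z$ be
unitary. Multiplication by $a\in Z(X)$ is $\nabla_*(a\ox-)$. In the notation of
the proof of Proposition~\ref{frob}, its adjoint sends $b$ to
$\sum(a,c')\,c''b$, and so is again a multiplication operator. The
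multiplication operators are therefore normal, and none of them is nilpotent
except zero. Thus $Z$ is Separable, and $Z\cong Z_{B,\lambda}$ by
Theorem~\ref{main}. Multiplication by $\delta_x$ is a normal idempotent, hence
self-adjoint, and $\ep_X$ is the adjoint of the unit. So
$$w(X,x)=\ep_X(\delta_x)=(1,\delta_x)=(\delta_x,\delta_x)>0.\qedhere$$
\end{proof}

Unitary theories can be recognized from their partition functions alone. Let $F$
be a real-valued function on complexes which is invariant under homotopy
equivalence. For each $X$, form the \emph{gluing matrix}
$$M_X=\bigl(F(W\cup_XW')\bigr)_{W,W'},$$
whose rows and columns are indexed by complexes equipped with a map from $X$,
and where $W\cup_XW'$ is the homotopy pushout. The next result is the
counterpart for homotopy types of the theorem of \cite{fls} for graphs.

We use the theorem of Doplicher and Roberts \cite[Theorem~6.1]{dr}, in the
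following form. Let $\mathcal T$ be an essentially small symmetric monoidal
C$^*$-category with direct sums and subobjects, whose unit $I$ has endomorphism
algebra $\mathbb C$. Suppose that it has conjugates: for each $A$ there are
$\bar A$ and $R\colon I\to\bar A\ox A$ such that, with $\bar R$ the composite of
$R$ and the symmetry,
$$(\bar R^\dagger\ox1)(1\ox R)=1_A\qquad\text{and}\qquad
(R^\dagger\ox1)(1\ox\bar R)=1_{\bar A}.$$
Then $\mathcal T$ is equivalent, as a symmetric monoidal C$^*$-category, to the
category of finite-dimensional unitary representations of a compact group.

\begin{theorem}
For a real-valued homotopy invariant $F$ of complexes, the following are
equivalent:
\begin{enumerate}[$i)$]
\item there are an admissible $B$ and positive numbers $\lambda_b$ such that
$$F(X)=\sum_{x\in[X,B]}w_{B,\lambda}(X,x)\qquad\text{for all }X;$$
\item $F(\emptyset)=1$, $F(X\sqcup Y)=F(X)F(Y)$, and every $M_X$ is positive
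semidefinite of finite rank.
\end{enumerate}
\end{theorem}

\begin{proof}
$[i)\Rightarrow ii)]$ Here $F$ is the partition function of $Z_{B,\lambda}$, so
it is multiplicative. By Proposition~\ref{frob},
$$F(W\cup_XW')=\sum_{x\in[X,B]}w_{B,\lambda}(X,x)\,\br{W}_X(x)\,\br{W'}_X(x).$$
The sum is finite, the weights are positive, and the functions $\br{W}_X$ are
real.

$[ii)\Rightarrow i)]$ Linearize $\Cosp$ over $\mathbb C$, and extend reversal of
cospans to a conjugate-linear involution $\dagger$. Each object $X$ is
self-dual, by means of the cospan $R=(\emptyset\to X\leftarrow X\sqcup X)$ and
its reverse, and $R$ is invariant under the symmetry. Define $\tr$ on
endomorphisms by applying $F$ to the categorical trace, and extending linearly.
For cospans $W$ and $W'$ from $X$ to $Y$ we have
$$\tr(W'^\dagger W)=F(W\cup_{X\sqcup Y}W').$$
So the Hermitian form $\tr(T'^\dagger T)$ on arrows from $X$ to $Y$ has matrix
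$M_{X\sqcup Y}$. Its null vectors are the $T$ with $\tr(T'T)=0$ for all $T'$.
These are closed under $\dagger$. They are closed under composition with
arbitrary arrows, by cyclicity of the trace, and under tensoring with arbitrary
arrows, by taking partial traces.

The quotient by the null vectors is therefore a symmetric monoidal category with
an involution. It has finite-dimensional hom-spaces and a faithful positive
trace, and so it is a C$^*$-category. By multiplicativity, a complex $W$ viewed
as an endomorphism of $\emptyset$ becomes the scalar $F(W)$. In particular the
unit has endomorphism algebra $\mathbb C$. Adjoin direct sums and split the
self-adjoint idempotents. The conjugates given by the cospans $R$ pass to sums
and subobjects \cite[Section~2]{dr}, so the theorem of Doplicher and Roberts
applies.

Composing with the forgetful functor to Hilbert spaces, we obtain a unitary
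theory with partition function $F$. Now apply Theorem~\ref{unitary}.
\end{proof}

\end{document}
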